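\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Tr}{{\operatorname{Tr}}}
\newcommand{\GF}{{\operatorname{GF}}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Cyclic codes and near MDS codes supporting $4$-designs\\ at every length $2^m+1$ with $m\geqslant 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The published infinite families of linear codes supporting $4$-designs have length $2^m+1$ with $m$ odd, and their blocks contain or omit at most seven points. We remove both restrictions. For $q=2^m$ we construct cyclic codes over $\GF(q)$ with parameters $[q+1,q/4+4,q/2]$ for all $m\geqslant 4$ and $[q+1,q/8+4,3q/4]$ for all $m\geqslant 5$. We determine their codewords of minimum weight by means of elementary symmetric polynomials, and prove that these codes and their duals support nontrivial simple $4$-designs. The first family supports a design of Alltop with $2(q^2-1)$ blocks, which is less than four times the Ray-Chaudhuri--Wilson bound. Over extension fields the codes enlarge to near MDS codes supporting the same designs. These are the first infinite families of near MDS codes whose $4$-designs have parameters different from those of Tang and Ding.

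\medskip\noindent{\bf MSC}: 05B05, 51E10, 94B15

\medskip\noindent{\bf Keywords}: cyclic code, near MDS code, trace code, $t$-design, elementary symmetric polynomial.
\end{abstract}

\section{Introduction}
A {\em $t$-$(v,k,\lambda)$ design} consists of $v$ points and a family of $k$-subsets, called {\em blocks}, such that each $t$-subset lies in exactly $\lambda$ blocks. All designs in this paper are {\em simple}, that is, no block is repeated. A design is {\em nontrivial} if some but not all $k$-subsets are blocks. It is well known that this forces $t<k<v-t$. Replacing each block by its complement gives the {\em supplementary design}, whose index is
\begin{equation}\label{supp}
\lambda\binom{v-t}{k}\Big/\binom{v-t}{k-t}.
\end{equation}
The $k$-subsets which are not blocks form the {\em complementary design}, of index $\binom{v-t}{k-t}-\lambda$.

Let $\mathcal{C}$ be an $[n,\kappa,d]$ linear code, and let $\mathcal{B}_w(\mathcal{C})$ be the set of supports of its codewords of weight $w$. These codewords {\em support} a $t$-design if $\mathcal{B}_w(\mathcal{C})$ is the block set of a $t$-design on the coordinates. The code is {\em near MDS} (NMDS) if $d=n-\kappa$ and $\mathcal{C}^\bot$ has minimum distance $\kappa$.

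Ding and Tang \cite{DT} found infinite families of NMDS codes supporting $2$-designs and $3$-designs. Strength $4$ was reached by Tang and Ding \cite{TD}. For $q=2^m$ with odd $m\geqslant5$, they proved that a cyclic NMDS code of length $q+1$ and its dual support $4$-designs with block sizes $6$ and $q-5$. Yan and Zhou \cite{YZ} added the block sizes $7$ and $q-4$ for the same two codes. Recently Baek and Kim \cite{BK} found a second family of NMDS codes, again for odd $m$ and with the parameters of \cite{TD}. They record that further families of NMDS codes holding $4$-designs have been asked for, and that they know of no other. We take up this request in the following sharper form.

\begin{problem}\label{prob}
Are there infinite families of cyclic codes, or of NMDS codes, supporting nontrivial $4$-designs on $2^m+1$ points with $m$ even? Are there such families in which both $k$ and $v-k$ tend to infinity?
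\end{problem}

We answer both questions affirmatively for both kinds of codes. Throughout the paper $q=2^m$ and $J=2^j$, and we assume one of the two cases of Table 1. In particular $J\geqslant 8$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
\hline
 & Case I: $J=q/2$, $m\geqslant4$ & Case II: $J=q/4$, $m\geqslant5$\\
\hline
$\lambda_0$ & $(J+1)(J-2)/2$ & $(J+1)(J-1)(J-2)/6$\\
$\lambda_1$ & $(J-2)(J-3)/2$ & $(3J-1)(3J-2)(3J-3)/2$\\
$\lambda_2$ & $J(J+1)(J+2)/2$ & $(J-1)J(J+1)(J+2)/2$\\
\hline
\end{tabular}
\caption{The two cases and their indices}
\end{table}

\begin{theorem}\label{main}
There is a cyclic $[q+1,J/2+4,q-J]$ code $\mathcal{C}_J$ over $\GF(q)$ with the following properties.
\begin{enumerate}
\item[$(1)$] Its codewords of minimum weight support a nontrivial $4$-$(q+1,q-J,\lambda_1)$ design.
\item[$(2)$] The codewords of weight $J+2$ in $\mathcal{C}_J^\bot$ support a nontrivial $4$-$(q+1,J+2,\binom{q-3}{J-2}-\lambda_2)$ design.
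\item[$(3)$] Over each finite extension of $\GF(q)$ with at least $2^{q+1}$ elements, $\mathcal{C}_J$ lies in an NMDS $[q+1,J+1,q-J]$ code whose codewords of minimum weight support the design in $(1)$. Those of its dual support a nontrivial $4$-$(q+1,J+1,\lambda_0)$ design.
\end{enumerate}
\end{theorem}

Two ideas are taken from \cite{YZ}. The first is to describe blocks by elementary symmetric polynomials in which one point of the block is counted twice. This point is a double zero of a trace polynomial. The second is to obtain a design of the next block size from the sets containing no block. Our new step is to choose the exponents of the trace code so that the derivative of every trace polynomial is a $J$-th power of a linear polynomial. This reduces the determination of the minimum weight codewords to a question on Boolean functions. The designs in (1) and (3) are not new as abstract designs: they go back to Alltop \cite{A69,A72} and Hubaut \cite{H}. What we prove is that these codes support them.

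Section 2 contains the preliminaries, and Section 3 constructs the designs. Parts (1) and (2) of Theorem \ref{main} are proved in Section 4, and part (3) in Section 5. Section 6 discusses what remains open.

\section{Preliminaries}
Let $U_{q+1}=\{u\in\GF(q^2):u^{q+1}=1\}$. For a multiset $M$ of $k$ elements of $\GF(q^2)$, the {\em elementary symmetric polynomials} (ESPs) $\sigma_{k,l}(M)$ are defined by
$$\Pi_M(X):=\prod_{u\in M}(X+u)=\sum_{l=0}^k\sigma_{k,l}(M)X^{k-l}.$$
If all elements of $M$ lie in $U_{q+1}$, then
\begin{equation}\label{conj}
\sigma_{k,k-l}(M)=\sigma_{k,k}(M)\,\sigma_{k,l}(M)^q.
\end{equation}

The set $\Omega=\{z\in\GF(q^2):z^q+z=1\}$ is an additive coset of $\GF(q)$. We regard it as an affine space of dimension $m$ over $\GF(2)$, and call its affine subspaces of dimension $r$ its {\em $r$-flats}. The number of $j$-flats containing a given $r$-flat is the binary Gaussian coefficient $\gb{m-r}{j-r}$. If $A$ is a flat, then $\Pi_A$ is an additive polynomial plus a constant, so its derivative $\Pi_A'$ is a nonzero constant.

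For $b\in U_{q+1}$ define
$$z_b:U_{q+1}\setminus\{b\}\to\Omega,\qquad z_b(u)=\frac{b}{u+b}.$$
Since $z_b(u)^q=u/(u+b)=z_b(u)+1$, this is a bijection. For a polynomial $F$ of degree at most $J+2$ put
$$F^{(b)}(Z)=Z^{J+2}F(X),\qquad\text{where } X=b+b/Z.$$
The coefficient of $Z^{J+2}$ in $F^{(b)}$ is $F(b)$. Under this substitution
\begin{equation}\label{lin}
Z(X+b)=b,\qquad Z(X+u)=(u+b)(Z+z_b(u))\quad(u\ne b).
\end{equation}
Thus $z_b$ maps the zeros of $F$ in $U_{q+1}\setminus\{b\}$ onto the zeros of $F^{(b)}$ in $\Omega$. As $J+2$ is even, we also have $(F^{(b)})'(Z)=bZ^JF'(X)$. Hence
\begin{equation}\label{der}
F'=a(X+b)^J\text{ for some }a\neq0\iff (F^{(b)})'\text{ is a nonzero constant}.
\end{equation}

The point singled out in the next lemma already occurs in \cite{TD}.

\begin{lemma}\label{pole}
For each $4$-subset $T$ of $U_{q+1}$ there is exactly one $b\in U_{q+1}\setminus T$ such that $z_b(T)$ is a $2$-flat.
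\end{lemma}

\proof Four distinct points of $\Omega$ form a $2$-flat if and only if their sum is zero. For $b\notin T$ we have $\sum_{u\in T}z_b(u)=b\,\Pi_T'(b)/\Pi_T(b)$, and $\Pi_T'=\sigma_{4,1}X^2+\sigma_{4,3}$. This polynomial is nonzero because $\Pi_T$ has simple roots. By (\ref{conj}), $\sigma_{4,3}=\sigma_{4,4}\sigma_{4,1}^q$. So $\sigma_{4,1}\ne0$, and the only root $\sqrt{\sigma_{4,3}/\sigma_{4,1}}$ of $\Pi_T'$ lies in $U_{q+1}$. It is not in $T$, again because the roots of $\Pi_T$ are simple. \qed

\medskip
In Case II we need one published result. It says that the binary primitive BCH code of designed distance $2^{m-2}-1$ has the same minimum weight codewords as the punctured second order Reed--Muller code.

\begin{lemma}{\rm\cite{ACS}}\label{acs}
Let $A_0$ be a set of $q/4-1$ nonzero elements of $\GF(q)$ such that $\sum_{a\in A_0}a^i=0$ for $1\leqslant i\leqslant q/4-2$. Then $A_0\cup\{0\}$ is a $\GF(2)$-subspace of $\GF(q)$.
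\end{lemma}

\begin{lemma}\label{split}
Let $A$ be a nonempty subset of $\Omega$ such that $\Pi_A'$ is constant. Then $|A|\neq J+2$, and if $|A|=J$ then $A$ is a $j$-flat.
\end{lemma}

\proof We may suppose $|A|\in\{J,J+2\}$. After a translation, $0\in A\subseteq\GF(q)$. Let $\gamma=\Pi_A'$, which is nonzero, and put
$$P(X)=\gamma\,(X^q+X)/\Pi_A(X).$$
Then $P$ vanishes on $\GF(q)\setminus A$. Differentiating $\Pi_AP=\gamma(X^q+X)$ shows that $P=1$ on $A$. Hence $P^2\equiv P\pmod{X^q+X}$. Let $E$ be the set of positive exponents occurring in $P$. Its largest element is $e=q-|A|\leqslant q-2$, and $E$ is closed under doubling modulo $q-1$.

Suppose $|A|=J+2$. In Case I we have $e=q/2-2$, so $2e=q-4\in E$. In Case II we have $e=3q/4-2$ and $4e\equiv q-6\pmod{q-1}$, so $q-6\in E$. Both elements exceed $e$, the second because $q\geqslant32$. This is a contradiction.

Suppose $|A|=J$. In Case I, $e=q/2$. Doubling rotates the $m$ binary digits of an exponent, so an exponent with at least two nonzero digits would yield an element of $E$ larger than $q/2$. Therefore $E$ consists of powers of $2$. So $P$ is a $\GF(2)$-affine function and $A=P^{-1}(1)$ is a flat. In Case II we expand in powers of $X^{-1}$:
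$$\sum_{i\geqslant0}\Big(\sum_{a\in A}a^i\Big)X^{-i-1}=\frac{\Pi_A'}{\Pi_A}=\gamma X^{-J}+\cdots.$$
The power sums of $A$ of degrees $1,\ldots,J-2$ therefore vanish, and Lemma \ref{acs} applies to $A\setminus\{0\}$. \qed

\section{$4$-Designs from ESPs}
Write $B\uplus\{b\}$ for the multiset obtained from $B$ by repeating its element $b$, and define
$$\mathcal{B}_J=\Big\{B\in\binom{U_{q+1}}{J+1}:\ \exists\, b\in B\ \text{with}\ \sigma_{J+2,l}(B\uplus\{b\})=0\ \text{for}\ l=3,5,\ldots,J-1\Big\}.$$
With $J=4$ the same formula gives the block set $\mathcal{B}^b_{\sigma_{5,3},q+1}$ of \cite{YZ}. Put $s=J/2$ and
$$I=\{1,3,5,\ldots,s+1\}\cup\{s\}.$$
Let $\mathcal{V}$ be the $\GF(q)$-space of all polynomials
\begin{equation}\label{F}
F(X)=\sum_{i\in I}\big(a_iX^{s+1+i}+a_i^qX^{s+1-i}\big),\qquad a_i\in\GF(q^2).
\end{equation}
For $u\in U_{q+1}$ we have
\begin{equation}\label{val}
u^{-s-1}F(u)=\Tr_{q^2/q}\Big(\sum_{i\in I}a_iu^i\Big)\in\GF(q).
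\end{equation}
Consequently every two-dimensional subspace of $\mathcal{V}$ contains a nonzero polynomial vanishing at any prescribed point of $U_{q+1}$. The only even element of $I$ is $s$, and so
\begin{equation}\label{Fprime}
F'(X)=a_sX^J+a_s^q.
\end{equation}

\begin{theorem}\label{zeros}
A nonzero polynomial in $\mathcal{V}$ has at most $J+1$ zeros in $U_{q+1}$. For a $(J+1)$-subset $B$ of $U_{q+1}$ the following are equivalent.
\begin{enumerate}
\item[$(1)$] Some nonzero $F\in\mathcal{V}$ vanishes on $B$.
\item[$(2)$] $B=\{b\}\cup z_b^{-1}(A)$ for some $b\in U_{q+1}$ and some $j$-flat $A$.
\item[$(3)$] $B\in\mathcal{B}_J$.
\end{enumerate}
When they hold, $F$ is unique up to a factor in $\GF(q)^*$, the pair $(b,A)$ is unique, and the derivative of $(X+b)\Pi_B$ is a nonzero multiple of $(X+b)^J$.
\end{theorem}

\proof Let $F\in\mathcal{V}$ be nonzero with at least $J+1$ zeros in $U_{q+1}$. If $a_s=0$, then $F$ is a square of degree at most $J+2$ and has at most $s+1$ distinct zeros. So $a_s\neq0$. By (\ref{Fprime}), $F'=a_s(X+b)^J$, where $b^J=a_s^{q-1}$ and hence $b\in U_{q+1}$. By (\ref{der}), $G=F^{(b)}$ has a nonzero constant derivative. In particular its roots are simple and it has no term $Z^{J+1}$.

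Suppose $F(b)\neq0$. Then $G$ has degree $J+2$, at least $J+1$ of its roots lie in $\Omega$, and all its roots sum to zero. A sum of an odd number of elements of $\Omega$ lies in $\Omega$. So $G$ has $J+2$ distinct roots in $\Omega$, contrary to Lemma \ref{split}.

Hence $F(b)=0$ and $\deg G\leqslant J$. Thus $F$ has exactly $J+1$ zeros in $U_{q+1}$, and $G$ is a multiple of $\Pi_A$ for a $J$-subset $A$ of $\Omega$. By Lemma \ref{split}, $A$ is a $j$-flat. This proves the bound and the implication $(1)\Rightarrow(2)$.

Assume (2), and let $F_0=(X+b)\Pi_B$. By (\ref{lin}), $F_0^{(b)}$ is a nonzero multiple of $\Pi_A$. By (\ref{der}), $F_0'=a(X+b)^J=aX^J+ab^J$ with $a\neq0$. So the only odd exponents in $F_0$ are $1$ and $J+1$, which is (3).

Assume (3), with $b$ as in the definition of $\mathcal{B}_J$. Put $\tau=\sigma_{J+2,J+2}(B\uplus\{b\})\in U_{q+1}$ and $F=(X+b)\Pi_B/\sqrt{\tau}$. By (\ref{conj}), the coefficients of $X^{s+1+i}$ and $X^{s+1-i}$ in $F$ are conjugate over $\GF(q)$. They vanish for even $i\ne s$, including $i=0$. So $F\in\mathcal{V}$, which is (1).

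If two independent polynomials in $\mathcal{V}$ vanished on $B$, a nonzero combination of them would have $J+2$ zeros. Thus $F$ is unique up to a factor. The last two paragraphs show that, for any pair $(b,A)$ as in (2), $b$ is the only root of $F'$. So $B$ determines $b$, and then $A=z_b(B\setminus\{b\})$. \qed

\medskip
We call $b$ the {\em pole} of the block $B$.

\begin{lemma}\label{meet}
Two independent polynomials in $\mathcal{V}$ have at most $J-1$ common zeros in $U_{q+1}$. In particular, two distinct blocks of $\mathcal{B}_J$ share at most $J-1$ points.
\end{lemma}

\proof Suppose that both vanish on a $J$-subset $D$. For each of the $q+1-J$ points $x\notin D$, some nonzero combination vanishes at $x$. Hence $D\cup\{x\}\in\mathcal{B}_J$ for all such $x$.

Two of these blocks cannot have the same pole $b\in D$, since distinct $j$-flats share at most $J/2<J-1$ points. If $D\cup\{x\}$ has pole $x$, then differentiating $(X+x)^2\Pi_D$ gives
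\begin{equation}\label{Dprime}
\Pi_D'=a(X+x)^{J-2},\qquad a\neq0,
\end{equation}
and this holds for at most one $x$. Therefore $q+1-J\leqslant J+1$. So we are in Case I, and both kinds of pole occur.

Let $D\cup\{x\}$ have pole $x$, and let $D\cup\{y\}$ have pole $b\in D$. Put $Q=(X+b)(X+y)$. Then $(Q\Pi_D)'=a'(X+b)^J$ for some $a'$, and (\ref{Dprime}) gives
$$(b+y)\Pi_D=a'(X+b)^J+aQ\,(X+x)^{J-2}.$$
Substitute $X=x+x/Z$ and multiply by $Z^J$. The first term on the right involves only $Z^J$ and $1$, and the second has degree at most $2$. Since $J\geqslant 8$, the right side has no term $Z^4$. The left side is a nonzero multiple of $\Pi_A$, where $A=z_x(D)$ is an $(m-1)$-flat. But $\Pi_A$ is a multiple of
$$\sum_{i=0}^{m-1}\big(c(Z+\omega)\big)^{2^i}$$
for any $\omega\in A$ and a suitable $c\in\GF(q)^*$. This polynomial has a term $Z^4$, a contradiction. \qed

\begin{theorem}\label{design}
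$(U_{q+1},\mathcal{B}_J)$ is a nontrivial $4$-$(q+1,J+1,\lambda_0)$ design, and its supplementary design has index $\lambda_1$.
\end{theorem}

\proof Fix a $4$-subset $T$. By Theorem \ref{zeros}, it suffices to count the pairs $(b,A)$ whose block contains $T$.

If $b\in T$, then $z_b(T\setminus\{b\})$ spans a $2$-flat. By Lemma \ref{pole}, $z_b(T)$ is a $2$-flat for exactly one $b\notin T$, and it spans a $3$-flat for the other $q-4$ points $b\notin T$. So the number of blocks containing $T$ is
$$5\gb{m-2}{j-2}+(q-4)\gb{m-3}{j-3}=(J+1)\gb{m-2}{j-2}.$$
Here we used $(q-4)\gb{m-3}{j-3}=(J-4)\gb{m-2}{j-2}$. The coefficient $\gb{m-2}{j-2}$ equals $(J-2)/2$ in Case I and $(J-1)(J-2)/6$ in Case II, which gives $\lambda_0$. The design is nontrivial by Lemma \ref{meet}. By (\ref{supp}), the supplementary design has index
$$\lambda_0\,\frac{(q-J)(q-J-1)(q-J-2)(q-J-3)}{(J+1)J(J-1)(J-2)}=\lambda_1.\qquad\qed$$

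Let $\mathcal{B}_J^+$ be the set of $(J+2)$-subsets of $U_{q+1}$ that contain a block of $\mathcal{B}_J$.

\begin{theorem}\label{shadow}
$(U_{q+1},\mathcal{B}_J^+)$ is a nontrivial $4$-$(q+1,J+2,\lambda_2)$ design.
\end{theorem}

\proof By Lemma \ref{meet}, each member of $\mathcal{B}_J^+$ is $B\cup\{x\}$ for a unique $B\in\mathcal{B}_J$ and $x\notin B$. Fix a $4$-subset $T$. There are $\lambda_0(q-J)$ such pairs $(B,x)$ with $T\subseteq B$. Every $3$-subset lies in $\lambda_0(q-2)/(J-2)$ blocks. So for each $x\in T$ there are $\lambda_0(q-J)/(J-2)$ blocks $B$ with $B\cap T=T\setminus\{x\}$. The total is
$$\lambda_0(q-J)\Big(1+\frac{4}{J-2}\Big)=\lambda_2.$$
Finally $0<\lambda_2<\binom{q-3}{6}\leqslant\binom{q-3}{J-2}$, so the design is nontrivial. \qed

\section{Cyclic codes supporting $4$-designs}
Define the trace code
$$\mathcal{C}_J=\Big\{\Big(\Tr_{q^2/q}\Big(\sum_{i\in I}a_iu^i\Big)\Big)_{u\in U_{q+1}}:\ a_i\in\GF(q^2)\Big\}.$$
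List the coordinates as the powers of a generator $\beta$ of $U_{q+1}$. A cyclic shift then replaces $a_i$ by $a_i\beta^{\pm i}$, so $\mathcal{C}_J$ is cyclic. The value $J=4$ would give $I=\{1,2,3\}$, which is the trace code of \cite{TD,YZ}.

\begin{theorem}\label{code}
$\mathcal{C}_J$ has parameters $[q+1,J/2+4,q-J]$, and $\mathcal{B}_{q-J}(\mathcal{C}_J)$ consists of the complements of the blocks of $\mathcal{B}_J$. It is therefore the block set of a nontrivial $4$-$(q+1,q-J,\lambda_1)$ design.
\end{theorem}

\proof By (\ref{val}), the codeword with coefficients $a_i$ has the same zeros in $U_{q+1}$ as the polynomial (\ref{F}). This polynomial is nonzero unless all $a_i$ vanish, and it then has at most $J+1$ zeros by Theorem \ref{zeros}. Hence the dimension is $2|I|=J/2+4$. The other statements follow from Theorems \ref{zeros} and \ref{design}. \qed

\begin{theorem}\label{dual}
$\mathcal{B}_{J+2}(\mathcal{C}_J^\bot)=\binom{U_{q+1}}{J+2}\setminus\mathcal{B}_J^+$. It is therefore the block set of a nontrivial $4$-$(q+1,J+2,\binom{q-3}{J-2}-\lambda_2)$ design.
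\end{theorem}

\proof Let $S$ be a $(J+2)$-subset, and let $W$ be the space of codewords of $\mathcal{C}_J^\bot$ with support contained in $S$.

Suppose that $S=B\cup\{x\}$ with $B\in\mathcal{B}_J$. Some codeword of $\mathcal{C}_J$ vanishes on $B$ but not at $x$. By orthogonality every word of $W$ vanishes at $x$, so $S$ is not a support.

Suppose that $S$ contains no block, and let $x\in S$. By Theorem \ref{zeros}, no nonzero codeword of $\mathcal{C}_J$ vanishes on $S\setminus\{x\}$. So in a generator matrix of $\mathcal{C}_J$, the columns indexed by $S\setminus\{x\}$ span the column indexed by $x$. Thus the words of $W$ vanishing at $x$ form a proper subspace. A vector space over $\GF(q)$ is not the union of $q$ or fewer proper subspaces, and $|S|\leqslant q$. Hence some word of $W$ has support exactly $S$.

The parameters follow from Theorem \ref{shadow}. \qed

\medskip
Theorems \ref{code} and \ref{dual} prove parts (1) and (2) of Theorem \ref{main}.

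\begin{example}
For $q=16$, $\mathcal{C}_8$ is a $[17,8,8]$ code. Its minimum weight codewords support a $4$-$(17,8,15)$ design with $510$ blocks, and its dual supports a $4$-$(17,10,1356)$ design. For $q=32$, $\mathcal{C}_{16}$ is a $[33,12,16]$ code supporting a $4$-$(33,16,91)$ design, and $\mathcal{C}_8$ is a $[33,8,24]$ code supporting a $4$-$(33,24,5313)$ design.
\end{example}

\section{Near MDS codes supporting $4$-designs}
For a code $\mathcal{C}$ and a set $S$ of coordinates, let $\mathcal{C}(S)$ be the subcode of words with support contained in $S$. The dimension of $\mathcal{C}(S)$ does not change when the field is extended. The next lemma is a coding form of the Higgs lift of matroid theory (see \cite{O}).

\begin{lemma}\label{lift}
Let $\mathcal{C}$ be an $[n,\kappa,d]$ code with $\kappa\leqslant n-d$ over a finite field $K$ with $|K|\geqslant2^n$. Suppose that $\dim\mathcal{C}(S)\leqslant1$ whenever $|S|=d+1$. Then $\mathcal{C}$ lies in an NMDS $[n,n-d,d]$ code $\mathcal{N}$ with $\mathcal{B}_d(\mathcal{N})=\mathcal{B}_d(\mathcal{C})$. Moreover, $\mathcal{B}_{n-d}(\mathcal{N}^\bot)$ consists of the complements of the sets in $\mathcal{B}_d(\mathcal{C})$.
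\end{lemma}

\proof Suppose $\kappa<n-d$, and write $K^S$ for the space of all vectors with support contained in $S$. At most $2^n$ of the spaces $\mathcal{C}+K^S$ are proper subspaces of $K^n$, so some vector $v$ lies in none of the proper ones. Put $\mathcal{C}_1=\mathcal{C}+Kv$. Then $\dim\mathcal{C}_1=\kappa+1$, and $\mathcal{C}_1(S)=\mathcal{C}(S)$ whenever $\mathcal{C}+K^S\ne K^n$. This covers all $S$ with $|S|\leqslant d$.

If $|S|=d+1$ and $\mathcal{C}+K^S=K^n$, then comparing dimensions gives $\mathcal{C}(S)=0$, and so $\dim\mathcal{C}_1(S)\leqslant1$. Thus $\mathcal{C}_1$ has the same minimum weight codewords as $\mathcal{C}$ and again satisfies the hypotheses. Repeating this step, we reach an $[n,n-d,d]$ code $\mathcal{N}$ with the same properties.

Consider a generator matrix of $\mathcal{N}$. The codewords vanishing on $n-d-1$ given coordinates form a space of dimension at most $1$. So any $n-d-1$ columns are independent. A set of $n-d$ columns is dependent exactly when a nonzero codeword vanishes on it, that is, when its complement lies in $\mathcal{B}_d(\mathcal{C})$. These sets are therefore the supports of the minimum weight codewords of $\mathcal{N}^\bot$, and $\mathcal{N}$ is NMDS. \qed

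\medskip\noindent{\em Proof of Theorem \ref{main} $(3)$.} Extend the scalars of $\mathcal{C}_J$ to the given field, and take $n=q+1$ and $d=q-J$. We have $J/2+4\leqslant J+1=n-d$. The complement of a $(d+1)$-set has $J$ points, so the remaining hypothesis of Lemma \ref{lift} is Lemma \ref{meet}. The conclusion follows from Lemma \ref{lift} and Theorems \ref{design} and \ref{code}. \qed

\medskip
There is no nontrivial $4$-design on nine or fewer points. Hence we obtain a complete answer for the lengths $2^m+1$.

\begin{corollary}
A cyclic code of length $2^m+1$ supporting a nontrivial $4$-design exists if and only if $m\geqslant4$. The same is true for NMDS codes.
\end{corollary}

\section{Summary and concluding remarks}
We have solved Problem \ref{prob}. The results improve on \cite{TD,YZ,BK} in three ways.
\begin{itemize}
\item They hold for even as well as odd $m$.
\item The block size is proportional to the length, and the NMDS codes have rates tending to $1/4$, $1/2$ and $3/4$.
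\item In Case I there are only $(q+1)(2q-2)$ minimum weight supports, whereas the earlier designs have at least of the order of $q^4$ blocks. Every nontrivial $4$-design on $q+1$ points has at least $\binom{q+1}{2}$ blocks \cite{RW}, so this number is optimal up to a factor less than $4$.
\end{itemize}

We have not reached strength $5$. In particular, the question of Wang, Tang and Ding \cite[Open Problems 40 and 41]{WTD}, whether constacyclic codes can support simple $5$-designs, is not answered here. Alltop \cite{A72} extended the design of Case I to a $5$-$(q+2,q/2+1,\lambda_1)$ design. Its blocks are the sets $B$ and $(U_{q+1}\setminus B)\cup\{\infty\}$ with $B\in\mathcal{B}_{q/2}$, where $\infty$ is a new point. It is natural to try to extend $\mathcal{C}_{q/2}$ in the same way, but this is impossible.

\begin{proposition}
No linear code has the blocks of this $5$-design as its set of minimum weight supports.
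\end{proposition}

\proof Let $H=z_b^{-1}(A)$ for an $(m-1)$-flat $A$. Since $\Omega\setminus A$ is also a flat, both $H\cup\{b\}$ and $H\cup\{\infty\}$ are blocks. Suppose that they support codewords of minimum weight, and let $x\in H$. A nonzero combination of these two codewords vanishes at $x$, so $(H\setminus\{x\})\cup\{b,\infty\}$ is a block too. Then the complements of $H$ and of $(H\setminus\{x\})\cup\{b\}$ in $U_{q+1}$ are blocks of $\mathcal{B}_{q/2}$ sharing $q/2$ points. This contradicts Lemma \ref{meet}. \qed

\medskip
Our NMDS codes require fields of exponential size, and it would be of interest to reduce this. We also leave open whether $\mathcal{C}_J$ supports a $4$-design when $4<J<q/4$.

\end{document}
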